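\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amthsm,url}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{prob}[thm]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A sharp threshold for the strict-EKR property of Peisert-type graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Peisert-type graph of type $(m,q)$ joins two points of $AG(2,q)$ when the line through them has one of $m$ prescribed directions. It has the strict Erd\H{o}s-Ko-Rado (EKR) property if lines are its only maximum cliques. Asgarli, Goryainov, Lin, and Yip asked which of these graphs have the property. We give an asymptotic answer for all odd $q$ and $m\le q-q^{1/2+o(1)}$: in all but an exponentially small proportion of the graphs that lack the property, every non-canonical maximum clique comes from one classical construction. When $q$ is a square, we show that a random Peisert-type graph acquires the property exactly when its last Baer subline disappears. This happens at $q-m\sim\frac32\sqrt q\log q$, and we find the limiting probability in the critical window. We also prove an optimal Hilton-Milner theorem for almost all pseudo-Paley graphs of Peisert type. The main tool is a bound on the number of $q$-point sets that leave many directions undetermined.
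\end{abstract}

\maketitle

\section{Introduction}

In what follows, $q$ is a power of an odd prime $p$, the field with $q$ elements is $\F_q$, and $\F_q^+$ and $\F_q^*$ are its additive and multiplicative groups. Logarithms are natural. An event holds \emph{with high probability} if its probability tends to $1$ as $q\to\infty$.

Blokhuis \cite{Blo84} showed that every maximum clique in the Paley graph of order $q^2$ is an affine image of the subfield $\F_q$. This is regarded as the Erd\H{o}s-Ko-Rado (EKR) theorem for Paley graphs \cite[Section 5.9]{GM}. Its natural setting is the following family, which also contains many generalized Paley graphs and Peisert graphs.

\begin{defn}[\cite{AGLY,AY}]
Let $1\le m\le q$, and let $S\subset\F_{q^2}^*$ be a union of $m$ cosets of $\F_q^*$. The Cayley graph $\operatorname{Cay}(\F_{q^2}^+,S)$ is a \emph{Peisert-type graph of type $(m,q)$}. Its \emph{canonical cliques} are the sets $a\F_q+b$ with $a\in S$ and $b\in\F_{q^2}$. It has the \emph{strict-EKR property} if it has no other maximum cliques.
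\end{defn}

Identify $\F_{q^2}$ with the affine plane $AG(2,q)$. The cosets in $S$ then form a set $D$ of $m$ directions, and the canonical cliques are the lines with direction in $D$. We write $X_D$ for the graph, and we count graphs by their direction sets. A \emph{random} Peisert-type graph of type $(m,q)$ is obtained by choosing $D$ uniformly. We always put
\[
k=q+1-m,
\]
so that $k$ is the number of directions outside $D$.

Asgarli, Goryainov, Lin, and Yip \cite{AGLY} showed that the strict-EKR property holds when $q>(m-1)^2$, gave examples where it fails, and asked for a characterization of the graphs that have it \cite[Section 6]{AGLY}. Goryainov and Yip \cite{GY} studied the sparsest graphs without the property. Yip \cite{Yip} suggested that there should be a threshold in $m$ for the random graph, and proved the following bounds.

\begin{thm}[\cite{Yip}]\label{thm:yip}
With high probability, a random Peisert-type graph of type $(m,q)$ has the strict-EKR property if $m=\frac{q+1}{2}$, if $q=p^2$ and $m=\frac{q+p}{2}$, or if $q=p$ and $m=\lfloor\frac{2p-2}{3}\rfloor$. If $q$ is a square and $k=o(\sqrt q)$, then with high probability it does not.
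\end{thm}

The positive statements rest on classifications of the $q$-point sets that determine at most $m$ directions. The classifications in the literature reach about $2p/3$ directions for prime fields \cite{Gacs}, and $(q+p)/2$ directions for other fields \cite{GLS,Csajbok}. We go beyond these ranges by counting the remaining sets instead of classifying them.

There is one classical source of non-canonical maximum cliques for each $q$. If $q\ne p$, call a non-collinear set of $q$ points \emph{standard} if it is a translate of an $\F_p$-subspace. If $q=p$, call it \emph{standard} if it is an affine image of $\{(x,x^{(p+1)/2}):x\in\F_p\}$. Call every other non-collinear set of $q$ points \emph{exceptional}. Put
\[
k_0=\big\lceil 1000\sqrt{q\log q}\,\log\log q\big\rceil .
\]
Our first result answers the problem of \cite{AGLY} up to an exponentially small proportion of the counterexamples.

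\begin{thm}\label{thm:char}
Let $q$ be sufficiently large and $k\ge k_0$. Among the Peisert-type graphs of type $(m,q)$, the number that contain an exceptional clique is at most $e^{-k/30}$ times the number that lack the strict-EKR property.
\end{thm}

When $q=r^2$, a \emph{Baer subplane} of $AG(2,q)$ is an image of $\F_r\times\F_r$ under an invertible affine map. The set of $r+1$ directions that it determines is a \emph{Baer subline}.

\begin{cor}\label{cor:random}
If $k\ge k_0$, then with high probability every non-canonical maximum clique in a random Peisert-type graph of type $(m,q)$ is a Baer subplane. In particular, if $q$ is not a square, then the graph has the strict-EKR property with high probability.
\end{cor}

For square $q$ we obtain a complete answer to the threshold question.

\begin{thm}\label{thm:threshold}
Let $q\to\infty$ through squares.
\begin{enumerate}[(i)]
\item Write $k=\sqrt q\,\big(\frac32\log q+\gamma_q\big)$. The probability that a random Peisert-type graph of type $(m,q)$ has the strict-EKR property tends to
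\[
\begin{cases}
0 & \text{if } \gamma_q\to-\infty,\\
\exp(-e^{-\gamma}) & \text{if } \gamma_q\to\gamma\in\mathbb{R},\\
1 & \text{if } \gamma_q\to+\infty.
\end{cases}
\]
\item Delete the directions one at a time in a uniformly random order, and let $D_j$ be the set left after $j$ deletions. With high probability, the following holds for all $1\le j\le q$ simultaneously: $X_{D_j}$ has the strict-EKR property if and only if $D_j$ contains no Baer subline.
\end{enumerate}
\end{thm}

These results are consequences of the following deterministic estimate.

\begin{thm}\label{thm:count}
Let $q$ be sufficiently large, $s=\lceil 10\sqrt{q\log q}\,\rceil$, and $s\le K\le q$. The number of sets of $q$ points in $AG(2,q)$ that leave at least $K$ directions undetermined is at most
\[
\Big(\frac{q\log q}{K}\Big)^{25s}.
\]
\end{thm}

In particular, this bounds the number of functions $f\colon\F_q\to\F_q$ for which $f(x)+cx$ is a permutation for at least $K$ values of $c$. When $K$ is proportional to $q$, the bound is $\exp(o(\sqrt q\log q))$. This is what allows us to reach the critical window.

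Finally, we consider cliques with fewer than $q$ vertices. Take a canonical clique $L$ and a vertex $b\notin L$. The vertex $b$ and its $m-1$ neighbors in $L$ form a clique of size $m$, which we call a \emph{Hilton-Milner clique}. Baker, Ebert, Hemmeter, and Woldar \cite{BEHW} conjectured that the second largest maximal cliques in the Paley graph of order $q^2$ have size $\frac{q+1}{2}$ or $\frac{q+3}{2}$, according to $q$ modulo $4$. For a random graph of type $(\frac{q+1}{2},q)$, Yip \cite{Yip} showed that with high probability every clique of size at least $q-\sqrt q/2$ lies in a canonical clique, and that size $19q/20$ suffices if $q$ is prime. We obtain the optimal bound, and describe all cliques of more than polylogarithmic size.

\begin{thm}\label{thm:HM}
Let $X$ be a random Peisert-type graph of type $(m,q)$, and let $t=\lceil 20(q+1)(\log q)/k\rceil$. The following hold with high probability.
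\begin{enumerate}[(i)]
\item Every clique with at least $t^4$ vertices has fewer than $t$ vertices outside some canonical clique.
\item If $m\ge t^4$, then every clique with at least $m$ vertices is contained in a canonical clique or is a Hilton-Milner clique.
\end{enumerate}
\end{thm}

For large $q$, the condition $m\ge t^4$ holds whenever $(41\log q)^4\le m\le q-25q^{3/4}\log q$. In the pseudo-Paley case $m=\frac{q+1}{2}$ we have $t=\lceil 40\log q\rceil$, and the second largest maximal cliques have exactly $\frac{q+1}{2}$ vertices with high probability.

Our results do not decide the strict-EKR property for every individual graph. When $q$ is not a square, they bound the threshold from one side only.

\subsection*{Outline of the paper} Section~\ref{sect:prelim} collects background and tools. Section~\ref{sect:count} proves Theorem~\ref{thm:count}. Section~\ref{sect:ekr} deduces Theorem~\ref{thm:char}, Corollary~\ref{cor:random}, and Theorem~\ref{thm:threshold}. Section~\ref{sect:HM}, which is independent of the two sections before it, proves Theorem~\ref{thm:HM}. Section~\ref{sect:open} lists two open problems.

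\section{Preliminaries}\label{sect:prelim}

We discuss related methods in \ref{subsect:related}, direction theorems in \ref{subsect:directions}, the orthogonal array of the plane in \ref{subsect:OA}, and tail bounds in \ref{subsect:tails}.

\subsection{EKR-type results in random settings}\label{subsect:related}

Balogh, Bohman, and Mubayi \cite{BBM} studied the EKR property of random hypergraphs. Balogh, Krueger, and Luo \cite{BKL} proved sharp threshold and hitting time results for random subgraphs of Kneser graphs. Our model has much less randomness: a graph on $q^2$ vertices is specified by only $k$ random directions.

The proof of Theorem~\ref{thm:count} locates a large set from a small sample of it. This idea comes from the container method of Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}, and the use of successively finer approximations is also due to Sapozhenko. Here the graph in which the set is independent is not known in advance, so directions have to be sampled as well as points. The union bound over subspaces in the proof of Corollary~\ref{cor:random} follows Yip \cite{Yip}. For Theorem~\ref{thm:HM}(i), we adapt a familiar argument for random Cayley graphs, in which one passes to a small subset with many differences; see \cite{AO,Green}.

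\subsection{Peisert-type graphs and directions}\label{subsect:directions}

For distinct points $x,y$, let $\dir(x,y)$ be the direction of the line through them. For a point set $U$, let $D(U)$ be the set of directions $\dir(x,y)$ with distinct $x,y\in U$. Let $M(U)$ be the set of the remaining, \emph{undetermined}, directions. If $|U|=q$ and $c\in M(U)$, then each line with direction $c$ contains exactly one point of $U$.

A set $U$ is a clique of $X_D$ exactly when $D(U)\subset D$, that is, when the $k$ directions outside $D$ lie in $M(U)$. Since $k\ge1$, a clique has at most $q$ vertices. In the random graph,
\begin{equation}\label{eq:prob}
\PP(U\text{ is a clique})=\binom{|M(U)|}{k}\Big/\binom{q+1}{k}\le\Big(1-\frac{|D(U)|}{q+1}\Big)^k .
\end{equation}

The definition in \cite{AGLY} also requires $\F_q^*\subset S$, which means that $D$ contains one fixed direction. This does not affect our statements. All the properties we consider are invariant under $PGL(2,q)$, and in an invariant family of $m$-sets exactly the proportion $m/(q+1)$ contain a given direction.

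We use the following two direction theorems.

\begin{thm}[Blokhuis, Ball, Brouwer, Storme, and Sz\H{o}nyi \cite{BBBSS}; Ball \cite{Ball}]\label{thm:ball}
Let $q$ be odd, and let $U\subset AG(2,q)$ be a non-collinear set of $q$ points with $|D(U)|\le\frac{q+1}{2}$. Then there is a proper subfield $\F_r$ of $\F_q$ such that $U$ is a translate of an $\F_r$-subspace and $|D(U)|\ge q/r+1$.
\end{thm}

\begin{thm}[R\'edei and Megyesi \cite{Redei}; Lov\'asz and Schrijver \cite{LS}; G\'acs \cite{Gacs}]\label{thm:gacs}
A standard set in $AG(2,p)$ determines exactly $\frac{p+3}{2}$ directions. An exceptional set in $AG(2,p)$ determines at least $\lfloor\frac{2p+1}{3}\rfloor$ directions.
\end{thm}

If $q=r^2$, the Baer sublines are the images of $PG(1,r)$ under $PGL(2,q)$. Any three directions lie in exactly one of them. Hence there are $r(q+1)$ Baer sublines, and two of them share at most two directions.

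\subsection{Orthogonal arrays and pairwise independence}\label{subsect:OA}

As in \cite{AGLY}, the parallel classes of the plane are the rows of an orthogonal array $OA(q+1,q)$. We use this in probabilistic form. Let $L_c(x)$ be the line through $x$ with direction $c$. For a point set $A$, let $w_A(c)$ be the number of ordered pairs of distinct points of $A$ with direction $c$.

\begin{lem}\label{lem:var}
Let $A$ be a set of points, $E$ a set of directions, and $F(x)=\sum_{c\in E}|A\cap L_c(x)|$. For a uniformly random point $x$,
\[
\E F=\frac{|E||A|}{q},\qquad \Var F=\sum_{c\in E}\Big(\frac{|A|+w_A(c)}{q}-\frac{|A|^2}{q^2}\Big).
\]
\end{lem}

\begin{proof}
The line $L_c(x)$ is uniform among the $q$ lines with direction $c$. Over these lines $L$, the numbers $|A\cap L|$ sum to $|A|$, and their squares sum to $|A|+w_A(c)$. Two lines with different directions meet in exactly one point, so the lines $L_c(x)$ are pairwise independent. The variances therefore add.
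\end{proof}

\subsection{Tail bounds}\label{subsect:tails}

Let $Y$ be a binomial random variable with $n$ trials and mean $\nu$. For $\nu'\ge\nu$ and $\varepsilon>0$, the Chernoff and Hoeffding bounds \cite[Chapter 2]{JLR} give
\begin{equation}\label{eq:tails}
\PP(Y\le\nu/2)\le e^{-\nu/8},\qquad \PP(Y\ge2\nu')\le e^{-\nu'/3},\qquad \PP(|Y-\nu|>\varepsilon n)\le 2e^{-2\varepsilon^2n}.
\end{equation}

\section{Counting sets with many undetermined directions}\label{sect:count}

In this section $q$ exceeds an absolute constant, and $s$ and $K$ are as in Theorem~\ref{thm:count}. Let $\mathcal U$ be the family of sets $U$ of $q$ points with $|M(U)|\ge K$, and put
\[
\delta=\frac{K}{q\log q},\qquad\text{so that}\qquad \frac1q\le\delta\le\frac1{\log q}.
\]
We must show that $|\mathcal U|\le\delta^{-25s}$.

We will see that a set $U\in\mathcal U$ can be recovered from $s$ of its points and $s$ of its undetermined directions. A random point of the plane lies in $U$ with probability only $1/q$, so guessing $s$ points directly is too expensive. We therefore first find a set of size $\delta^{-O(1)}q$ that contains many points of $U$, and guess inside that set.

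\subsection{A first approximation}

The pairs of $U$ are crowded into at most $q+1-K$ directions. The next lemma shows that a sample of far fewer than $\sqrt q$ points detects this.

\begin{lem}\label{lem:bias}
Let $U\in\mathcal U$ and $\rho_c=w_U(c)/q$. There is $R\subset U$ with $|R|\le2\sqrt q/\log q$ such that
\[
\sum_{c\in D(R)}(\rho_c-1)\ge4\delta^3q .
\]
\end{lem}

\begin{proof}
Put each point of $U$ into $R$ independently with probability $\theta=\delta/\sqrt q$, and let $\kappa=\delta^2/2$. Fix $c\in D(U)$. Let $Y$ be the number of unordered pairs in $R$ with direction $c$. Its mean is $y=\theta^2w_U(c)/2=\kappa\rho_c$.

Two pairs with direction $c$ that share a point lie on one line. Write $n_L=|U\cap L|$ for the lines $L$ with direction $c$. Since $n_L-2\le\sqrt{w_U(c)}$, we have
\[
\E Y^2\le y+y^2+\theta^3\sum_Ln_L(n_L-1)(n_L-2)\le y+y^2+(2y)^{3/2}\le y(1+2\sqrt y)^2 .
\]
The Cauchy-Schwarz and Markov inequalities now give
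\begin{equation}\label{eq:seen}
\frac{\kappa\rho_c}{(1+2\sqrt{\kappa\rho_c})^2}\le\PP\big(c\in D(R)\big)\le\kappa\rho_c .
\end{equation}

The function $\psi(\rho)=\rho/(1+2\sqrt{\kappa\rho})^2$ is increasing. With $\rho'=\min(\rho,2)$, we get
\[
\psi(\rho)\ge\psi(\rho')\ge\rho'\big(1-4\sqrt{\kappa\rho'}\big)\ge\rho'-8\delta .
\]
Also $\rho(\rho'-1)\ge\rho-1$ for every $\rho\ge0$. Let $\Xi$ be the sum in the statement. Using \eqref{eq:seen}, together with $\sum_c\rho_c=q-1$ and $|D(U)|\le q+1-K$, we obtain
\begin{align*}
\E\,\Xi&\ge\kappa\sum_{c\in D(U)}\rho_c\big(\psi(\rho_c)-1\big)\ge\kappa\sum_{c\in D(U)}(\rho_c-1-8\delta\rho_c)\\
&\ge\kappa(K-2-8\delta q)\ge\frac{\kappa K}{2}=\frac{\delta^3q\log q}{4}.
\end{align*}

Always $\Xi\le q$, and $\E|R|=\delta\sqrt q\le\sqrt q/\log q$. By \eqref{eq:tails}, the outcomes with $|R|>2\sqrt q/\log q$ contribute at most $q\exp(-\sqrt q/(3\log q))\le\delta^3q$ to $\E\,\Xi$. As $q$ is large, one of the other outcomes has $\Xi\ge4\delta^3q$.
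\end{proof}

\begin{lem}\label{lem:container}
There is a family $\mathcal T$ of at most $e^{7\sqrt q}$ nonempty point sets, each of size at most $\delta^{-14}q$, such that every $U\in\mathcal U$ satisfies $|U\cap T|\ge\max(\delta^3q,s)$ for some $T\in\mathcal T$.
\end{lem}

\begin{proof}
If $\delta\le q^{-1/14}$, let $\mathcal T$ consist of the whole plane. Assume that $\delta>q^{-1/14}$, and put
\[
\Delta=\delta^3q\ge s,\qquad n=\lceil2\delta^{-6}\log q\rceil\le\sqrt q/\log q .
\]
For a set $R$ of at most $2\sqrt q/\log q$ points and a sequence $v_1,\dots,v_n$ of points, define
\[
\hat g(x)=\frac qn\,\big|\{i:v_i\ne x,\ \dir(x,v_i)\in D(R)\}\big|,\qquad T=\{x:\hat g(x)\ge|D(R)|+2\Delta\}.
\]
Let $\mathcal T$ consist of the sets $T$ obtained in this way that satisfy $1\le|T|\le\delta^{-6}q$. Then $|\mathcal T|\le(q^2+1)^{3\sqrt q/\log q}\le e^{7\sqrt q}$.

Given $U\in\mathcal U$, take $R$ from Lemma~\ref{lem:bias}. Put $E=D(R)$ and
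\[
g(x)=\big|\{u\in U\setminus\{x\}:\dir(x,u)\in E\}\big| .
\]
The average of $g$ over $U$ is $\sum_{c\in E}\rho_c\ge|E|+4\Delta$. Since $g\le q$, at least $\Delta$ points $x\in U$ satisfy $g(x)\ge|E|+3\Delta$.

On the other hand, $g(x)\le F(x)=\sum_{c\in E}|U\cap L_c(x)|$. By Lemma~\ref{lem:var}, the function $F$ has mean $|E|$ and variance $\sum_{c\in E}\rho_c\le q$ on the plane. By Chebyshev's inequality, at most $q^3/\Delta^2=\delta^{-6}q$ points satisfy $g(x)\ge|E|+\Delta$.

Choose $v_1,\dots,v_n$ independently and uniformly from $U$. For each $x$, \eqref{eq:tails} gives
\[
\PP\big(|\hat g(x)-g(x)|>\Delta\big)\le2e^{-2\delta^6n}\le2q^{-4}.
\]
So for some choice we have $|\hat g-g|\le\Delta$ at all $q^2$ points. The corresponding set $T$ contains $\{g\ge|E|+3\Delta\}$ and is contained in $\{g\ge|E|+\Delta\}$. Hence $T\in\mathcal T$ and $|U\cap T|\ge\Delta$.
\end{proof}

\subsection{Refining an approximation}

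For sequences $\mathbf u=(u_1,\dots,u_s)$ of points and $\mathbf c=(c_1,\dots,c_s)$ of directions, define
\[
W(\mathbf u,\mathbf c)=AG(2,q)\setminus\bigcup_{i,j}\big(L_{c_j}(u_i)\setminus\{u_i\}\big).
\]
If all $u_i$ lie in $U$ and all $c_j$ lie in $M(U)$, then $U\subset W(\mathbf u,\mathbf c)$.

\begin{lem}\label{lem:sieve}
Let $U\in\mathcal U$, and let $A\subset U$ have at least $\max(\delta^3q,s)$ points. Choose $u_1,\dots,u_s\in A$ and $c_1,\dots,c_s\in M(U)$ independently and uniformly. With probability at least $1/2$, we have $|W(\mathbf u,\mathbf c)|\le\delta^{-5}q$. If $A=U$, then with probability at least $1/2$ we have $W(\mathbf u,\mathbf c)=U$.
\end{lem}

\begin{proof}
Write $M=M(U)$ and $\tau=|A||M|/q\ge\delta^4q$. For $x\notin U$, let $B_x=\{u\in A:\dir(x,u)\in M\}$, and put
\[
Z=U\cup\{x\notin U:|B_x|<\tau/2\}.
\]
For $x\notin U$ we have $|B_x|=\sum_{c\in M}|A\cap L_c(x)|$. Since $w_A(c)=0$ for $c\in M$, Lemma~\ref{lem:var} shows that this sum has mean $\tau$ and variance at most $\tau$ on the plane. Chebyshev's inequality gives $|Z|\le q+4q^2/\tau\le\delta^{-5}q$. If $A=U$, then $|B_x|=|M|=\tau$ for every $x\notin U$, so $Z=U$. It thus suffices to prove that $W(\mathbf u,\mathbf c)\subset Z$ with probability at least $1/2$.

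Fix $x\notin Z$, and put
\[
\alpha=\frac{|B_x|}{2|A|}\ge\frac{|M|}{4q}\ge\frac{s}{4q}.
\]
Let $J$ be the number of distinct elements of $B_x$ among $u_1,\dots,u_s$. As long as at most half of $B_x$ has appeared, the next $u_i$ is a new element of $B_x$ with conditional probability at least $\alpha$. Moreover, $s\alpha/2\le|B_x|/4$ because $s\le|A|$. Comparison with a binomial random variable and \eqref{eq:tails} therefore give
\[
\PP(J<s\alpha/2)\le e^{-s\alpha/8}\le e^{-s^2/(32q)} .
\]

A line with direction in $M$ contains only one point of $U$, so distinct points of $B_x$ lie in distinct directions from $x$. If $J\ge s\alpha/2$, then at least $s|M|/(8q)$ elements of $M$ have the form $\dir(x,u_i)$. The point $x$ belongs to $W(\mathbf u,\mathbf c)$ only if every $c_j$ avoids these directions, which has conditional probability at most $e^{-s^2/(8q)}$.

Since $s^2\ge100q\log q$, we conclude that $\PP(x\in W(\mathbf u,\mathbf c))\le2q^{-3}$. A union bound over $x\notin Z$ finishes the proof.
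\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Consider the following random procedure, which does not refer to any particular $U$. All choices are uniform and are made with replacement.
\begin{enumerate}[(1)]
\item Choose $T$ from the family $\mathcal T$ of Lemma~\ref{lem:container}.
\item Choose a sequence $\mathbf u$ of $s$ points of $T$ and a sequence $\mathbf c$ of $s$ directions. Put $W_1=W(\mathbf u,\mathbf c)$, and stop without output if $W_1$ is empty.
\item Choose a sequence $\mathbf u'$ of $s$ points of $W_1$ and a sequence $\mathbf c'$ of $s$ directions. Output $W(\mathbf u',\mathbf c')$.
\end{enumerate}
Fix $U\in\mathcal U$. We bound from below the probability that the output is $U$. Each chosen direction lies in $M(U)$ with probability at least $K/(q+1)\ge\delta$.

With probability at least $e^{-7\sqrt q}$, step (1) gives a set $T$ for which $A=U\cap T$ has at least $\max(\delta^3q,s)$ points. Then $|A|/|T|\ge\delta^{17}$. So with probability at least $\delta^{18s}$, all points in step (2) lie in $A$ and all directions lie in $M(U)$. Conditioned on this event, they are distributed as in Lemma~\ref{lem:sieve}. Thus, with conditional probability at least $1/2$, we have $U\subset W_1$ and $|W_1|\le\delta^{-5}q$.

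Given such a set $W_1$, with probability at least $\delta^{6s}$ all points in step (3) lie in $U$ and all directions lie in $M(U)$. By Lemma~\ref{lem:sieve} with $A=U$, the output is then $U$ with conditional probability at least $1/2$.

Hence the output is $U$ with probability at least $\frac14e^{-7\sqrt q}\delta^{24s}\ge\delta^{25s}$. These events are disjoint for different $U$, so $|\mathcal U|\le\delta^{-25s}$.
\end{proof}

\begin{rem}
Suppose that $\F_q^*$ has a subgroup $H$ of order $K$. For each union $A$ of cosets of $H$, Megyesi's set
\[
\{(0,0)\}\cup(A\times\{0\})\cup\big(\{0\}\times(\F_q^*\setminus A)\big)
\]
determines no slope in $-H$. Thus $|\mathcal U|\ge2^{(q-1)/K}$. When $K=q^{1/2+o(1)}$, this lower bound and Theorem~\ref{thm:count} both have the form $\exp(q^{1/2+o(1)})$.
\end{rem}

\section{The strict-EKR property of Peisert-type graphs}\label{sect:ekr}

\subsection{Graphs without the strict-EKR property}

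\begin{proof}[Proof of Theorem~\ref{thm:char}]
We first choose a standard set $U_0$ such that $K_0=|M(U_0)|$ satisfies
\begin{equation}\label{eq:gap}
\tfrac34K_0\ge\tfrac q3,\qquad\text{and}\qquad |M(U)|\le\tfrac34K_0\ \text{ for every exceptional set }U .
\end{equation}

If $q=p$, take any standard set. By Theorem~\ref{thm:gacs}, we have $K_0=\frac{p-1}{2}$, and $|M(U)|\le\frac{p+4}{3}$ for exceptional $U$. This gives \eqref{eq:gap} for $p\ge41$.

If $q\ne p$, let $U_0$ be the graph of the trace $\Tr\colon\F_q\to\F_p$. Its slopes are $0$ and the elements $1/y$ with $\Tr(y)=1$, so $K_0=q-q/p\ge2q/3$. By Theorem~\ref{thm:ball}, an exceptional set has $|M(U)|\le\frac{q-1}{2}$. Again \eqref{eq:gap} follows.

A set $U$ is a clique in exactly $\binom{|M(U)|}{k}$ graphs of type $(m,q)$. In particular, at least $\binom{K_0}{k}$ of these graphs lack the strict-EKR property. Group the exceptional sets by the value of $K=|M(U)|$. Since $k\ge s$, Theorem~\ref{thm:count} shows that the number of graphs containing an exceptional clique is at most
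\[
\sum_{k\le K\le3K_0/4}\Big(\frac{q\log q}{K}\Big)^{25s}\binom Kk\le\binom{K_0}{k}\sum_{k\le K\le3K_0/4}\Big(\frac{q\log q}{K}\Big)^{25s}\Big(\frac K{K_0}\Big)^k .
\]
The terms of the last sum increase with $K$, because $k\ge25s$. By \eqref{eq:gap}, that sum is at most
\[
q\,(3\log q)^{25s}(3/4)^k .
\]
Now $\log q+25s\log(3\log q)=(\frac14+o(1))k_0$, while $\log\frac43>\frac14+\frac1{30}$. So the sum is at most $e^{-k/30}$ for large $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
By Theorem~\ref{thm:char}, an exceptional clique occurs with probability at most $e^{-k/30}$. It remains to consider standard cliques.

If $q=p$, the standard sets have at most $|GL(2,p)|<p^4$ different direction sets, each of size $\frac{p+3}{2}$. By \eqref{eq:prob}, a standard clique occurs with probability at most $p^42^{-k}=o(1)$.

If $q\ne p$, a standard set $U$ determines at most $\frac{q-1}{p-1}$ directions. By Theorem~\ref{thm:ball}, it is a translate of an $\F_r$-subspace, where $q=r^h$ with $h\ge2$, and $|D(U)|\ge q/r+1$. If $h=2$, then an $\F_r$-basis of this subspace is linearly independent over $\F_q$, since $U$ is not a line. In that case $U$ is a Baer subplane.

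For each $h\ge3$ there are at most $q^{2h}$ such subspaces. A translate of a subspace is a clique exactly when the subspace is, and by \eqref{eq:prob} this has probability at most $(1-1/r)^k\le\exp(-kq^{-1/3})$. As $h\le\log q$ and $k\ge\sqrt q$, the total probability is at most
\[
(\log q)\exp\big(2(\log q)^2-q^{1/6}\big)=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}

In this subsection $q$ is a square.

\begin{lem}\label{lem:poisson}
Let $k=\sqrt q\,(\frac32\log q+\gamma+o(1))$ with $\gamma$ fixed, and let $D$ be a uniformly random set of $m$ directions. The number $N$ of Baer sublines contained in $D$ converges in distribution to a Poisson random variable with mean $e^{-\gamma}$.
\end{lem}

\begin{proof}
Fix $j\ge1$. Two Baer sublines share at most two directions, so any $j$ distinct Baer sublines cover $n=j\sqrt q+O_j(1)$ directions. The probability that they all lie in $D$ is
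\[
\prod_{i=0}^{n-1}\Big(1-\frac{k}{q+1-i}\Big)=\exp\Big(-\frac{nk}{q}+O\Big(\frac{nk^2+n^2k}{q^2}\Big)\Big)=(1+o(1))\,q^{-3j/2}e^{-j\gamma},
\]
uniformly in the choice of sublines. There are $(1+o(1))q^{3j/2}$ ordered $j$-tuples of distinct Baer sublines. Hence $\E[N(N-1)\cdots(N-j+1)]\to e^{-j\gamma}$ for every $j$, and the method of moments \cite[Section 6.1]{JLR} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The set $D_k$ in (ii) is a uniformly random set of $m$ directions. The probability that it contains no Baer subline is nondecreasing in $k$. By Lemma~\ref{lem:poisson}, this probability tends to $\exp(-e^{-\gamma})$ if $\gamma_q\to\gamma$. By monotonicity, it tends to $0$ if $\gamma_q\to-\infty$ and to $1$ if $\gamma_q\to+\infty$. Thus (i) follows from (ii).

To prove (ii), note that $k_0=o(\sqrt q\log q)$. So with high probability $D_{k_0}$ contains a Baer subline. By Corollary~\ref{cor:random}, with high probability every non-canonical maximum clique of $X_{D_{k_0}}$ is a Baer subplane. Assume that both events hold.

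If $D_j$ contains a Baer subline, then a corresponding Baer subplane is a non-canonical maximum clique of $X_{D_j}$. If $D_j$ contains no Baer subline, then $j>k_0$. Every clique of $X_{D_j}$ with $q$ vertices is then a clique of $X_{D_{k_0}}$, so it is a line or a Baer subplane. The second case is excluded, and $X_{D_j}$ has the strict-EKR property.
\end{proof}

\section{Stability of canonical cliques}\label{sect:HM}

\subsection{Small subsets with many directions}

\begin{lem}\label{lem:greedy}
Let $t\ge2$ and $\ell\ge1$ be integers, and let $A,B$ be point sets with $|B|=t$ and $|A|\ge\ell t^2$. Suppose that every line meeting $B$ contains at most $\ell$ points of $A$. Then some set of at most $2t$ points of $A\cup B$ determines at least $t^2/4$ directions.
\end{lem}

\begin{proof}
Remove from $A$ all points on lines joining two points of $B$. The remaining set $A'$ has at least $\ell t^2/2$ points and is disjoint from $B$. For each $a\in A'$, the $t$ directions $\dir(a,b)$ with $b\in B$ are distinct.

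Let $E$ be any set of fewer than $t^2/4$ directions. At most $t|E|\ell<\ell t^3/4$ pairs $(a,b)\in A'\times B$ have direction in $E$. So for some $a\in A'$, more than $t/2$ of the directions $\dir(a,b)$ lie outside $E$.

Start with $B$, and repeatedly add such a point $a$, taking for $E$ the set of directions determined so far. After at most $t$ steps, at least $t^2/4$ directions are determined.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:HM}}

\begin{proof}[Proof of Theorem~\ref{thm:HM}]
(i) By \eqref{eq:prob}, a set that determines at least $t^2/4$ directions is a clique with probability at most $\exp(-kt^2/(4(q+1)))\le q^{-5t}$. There are at most $q^{4t}$ nonempty sets of at most $2t$ points. So with probability at least $1-q^{-t}$, every clique with at most $2t$ vertices determines fewer than $t^2/4$ directions. Assume this, and let $C$ be a clique with $|C|\ge t^4$.

Some line $L$ contains at least $t^2$ points of $C$. Otherwise Lemma~\ref{lem:greedy}, with $A=C$, $\ell=t^2$, and any $t$-subset $B$ of $C$, would give a contradiction. The direction of $L$ lies in $D$, so $L$ is a canonical clique. If $C\setminus L$ contained a set $B$ of $t$ points, then Lemma~\ref{lem:greedy} with $A=C\cap L$ and $\ell=1$ would give a contradiction. Hence $|C\setminus L|<t$.

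(ii) Assume $m\ge t^4$. Then $k\ge q/t\ge t^3$, so $\min(k,m)\ge t^3$. Also $t\ge20\log q$. We claim that with high probability,
\begin{equation}\label{eq:private}
\big|\{a\in L:\dir(a,b)\in D,\ \dir(a,b')\notin D\}\big|\ge t
\end{equation}
for every line $L$ and all distinct points $b,b'\notin L$.

Fix $L,b,b'$. As $a$ runs over $L$, the rule $\dir(a,b)\mapsto\dir(a,b')$ defines a permutation $\sigma$ of the $q$ directions other than that of $L$. A fixed point of $\sigma$ requires $a,b,b'$ to be collinear, so there is at most one. The other cycles of $\sigma$ contain at least $(q-1)/3$ disjoint pairs $(c,\sigma(c))$. Let $Y$ count those among these pairs for which $c\in D$ and $\sigma(c)\notin D$. The left side of \eqref{eq:private} is at least $Y$.

Suppose first that each direction is put into $D$ independently with probability $m/(q+1)$. Then $Y$ is binomial with mean at least
\[
\frac{q-1}{3}\cdot\frac{km}{(q+1)^2}\ge\frac{\min(k,m)}{7}\ge\frac{t^3}{7},
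\]
so $\PP(Y<t)\le e^{-t^3/56}$ by \eqref{eq:tails}. In this model $m$ is a most likely value of $|D|$, so $\PP(|D|=m)\ge1/(q+2)$. Conditioning on $|D|=m$ gives the uniform model. There are at most $(q^2+q)q^4$ triples $(L,b,b')$, so \eqref{eq:private} fails for some triple with probability $O(q^7e^{-t^3/56})=o(1)$. This proves the claim.

Now assume (i) and \eqref{eq:private}. Let $C$ be a clique with $|C|\ge m$, and let $L$ be a canonical clique with $|C\setminus L|<t$. Each vertex outside $L$ has exactly $m-1$ neighbors in $L$. If $C\setminus L$ contained two vertices, then \eqref{eq:private} would give $|C|\le(m-1-t)+(t-1)<m$. So either $C\subset L$, or $C\setminus L$ is a single vertex $b$. In the second case, $|C|\ge m$ forces $C$ to contain all the neighbors of $b$ in $L$, and $C$ is a Hilton-Milner clique.
\end{proof}

\begin{rem}
The proofs of Theorems~\ref{thm:count} and~\ref{thm:HM} use only the incidence axioms, so both theorems hold in every affine plane of order $q$. The strict-EKR property is preserved when directions are deleted. Hence, for any orthogonal array $OA(q+1,q)$, the block graph of a random subarray with $m\le q-25q^{3/4}\log q$ rows has the strict-EKR property with high probability. Compare \cite[Problem 16.4.1]{GM}.
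\end{rem}

\section{Open problems}\label{sect:open}

Our argument needs more than $\sqrt q$ missing directions. When $q$ is not a square, the standard cliques disappear much earlier.

\begin{prob}
Determine the threshold for the strict-EKR property when $q$ is not a square. In particular, do $O(\log p)$ missing directions suffice when $q=p$?
\end{prob}

At the threshold for square $q$, Theorem~\ref{thm:HM} gives no information.

\begin{question}
Does the conclusion of Theorem~\ref{thm:HM}(ii) hold with high probability as soon as the last Baer subline disappears? Can $t^4$ be replaced by $O(t^2)$ in Theorem~\ref{thm:HM}(i)?
\end{question}

\begin{thebibliography}{99}

\bibitem{AO} N.~Alon and A.~Orlitsky. Repeated communication and Ramsey graphs. \emph{IEEE Trans. Inform. Theory}, 41:1276--1289, 1995.

\bibitem{AGLY} S.~Asgarli, S.~Goryainov, H.~Lin, and C.~H. Yip. The EKR-module property of pseudo-Paley graphs of square order. \emph{Electron. J. Combin.}, 29(4), 2022. arXiv:2201.03100.

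\bibitem{AY} S.~Asgarli and C.~H. Yip. Van Lint--MacWilliams' conjecture and maximum cliques in Cayley graphs over finite fields. \emph{J. Combin. Theory Ser. A}, 192:105667, 2022.

\bibitem{BEHW} R.~D. Baker, G.~L. Ebert, J.~Hemmeter, and A.~Woldar. Maximal cliques in the Paley graph of square order. \emph{J. Statist. Plann. Inference}, 56:33--38, 1996.

\bibitem{Ball} S.~Ball. The number of directions determined by a function over a finite field. \emph{J. Combin. Theory Ser. A}, 104:341--350, 2003.

\bibitem{BBM} J.~Balogh, T.~Bohman, and D.~Mubayi. Erd\H{o}s--Ko--Rado in random hypergraphs. \emph{Combin. Probab. Comput.}, 18:629--646, 2009.

\bibitem{BKL} J.~Balogh, R.~A. Krueger, and H.~Luo. Sharp threshold for the Erd\H{o}s--Ko--Rado theorem. \emph{Random Structures Algorithms}, 62:3--28, 2023.

\bibitem{Blo84} A.~Blokhuis. On subsets of $GF(q^2)$ with square differences. \emph{Indag. Math.}, 46:369--372, 1984.

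\bibitem{BBBSS} A.~Blokhuis, S.~Ball, A.~E. Brouwer, L.~Storme, and T.~Sz\H{o}nyi. On the number of slopes of the graph of a function defined on a finite field. \emph{J. Combin. Theory Ser. A}, 86:187--196, 1999.

\bibitem{Csajbok} B.~Csajb\'ok. Functions determining $(q+3)/2$ directions over the finite field with $q$ elements. arXiv:2610.31516, 2026.

\bibitem{Gacs} A.~G\'acs. On a generalization of R\'edei's theorem. \emph{Combinatorica}, 23:585--598, 2003.

\bibitem{GLS} A.~G\'acs, L.~Lov\'asz, and T.~Sz\H{o}nyi. Directions in $AG(2,p^2)$. \emph{Innov. Incidence Geom.}, 6/7:189--201, 2008.

\bibitem{GM} C.~Godsil and K.~Meagher. \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}. Cambridge University Press, 2016.

\bibitem{GY} S.~Goryainov and C.~H. Yip. Extremal Peisert-type graphs without the strict-EKR property. \emph{J. Combin. Theory Ser. A}, 206, 2024. arXiv:2306.00391.

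\bibitem{Green} B.~Green. Counting sets with small sumset, and the clique number of random Cayley graphs. \emph{Combinatorica}, 25:307--326, 2005.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without $4$-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{LS} L.~Lov\'asz and A.~Schrijver. Remarks on a theorem of R\'edei. \emph{Studia Sci. Math. Hungar.}, 16:449--454, 1981.

\bibitem{Redei} L.~R\'edei. \emph{Lacunary Polynomials over Finite Fields}. North-Holland, 1973.

\bibitem{Sap} A.~A. Sapozhenko. On the number of connected subsets with given cardinality of the boundary in bipartite graphs. \emph{Metody Diskret. Analiz.}, 45:42--70, 1987.

\bibitem{Yip} C.~H. Yip. Erd\H{o}s--Ko--Rado theorem in Peisert-type graphs. \emph{Canad. Math. Bull.}, 67:176--187, 2024.

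\end{thebibliography}

\end{document}
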